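\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\win}{win}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\plcp}{\textsc{P-LCP}\xspace}
\newcommand{\pglcp}{\textsc{P-GLCP}\xspace}
\newcommand{\bellman}{\textsc{P-Lin-Bellman}\xspace}
\newcommand{\tangent}{\textsc{SWS-Colorful-Tangent}\xspace}
\newcommand{\twotangent}{\textsc{SWS-2P-Colorful-Tangent}\xspace}
\newcommand{\griduso}{\textsc{Grid-USO}\xspace}
\newcommand{\cubeuso}{\textsc{Cube-USO}\xspace}

\title{A Short Proof that Two Choices are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
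\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Borzechowski, Fearnley,
Gordon, Savani, Schnider, and Weber that P-matrix linear complementarity
problems, unique sink orientations, and colorful tangent problems all reduce to
their binary versions. In each setting we check the promise straight from its
definition. Every principal minor of the binary LCP equals a minor of the
generalized LCP. The sinks of every face of the cube are in bijection with the
sinks of a subgrid. Strong well-separation, written in barycentric coordinates,
is the P-matrix property.
\end{abstract}

\section{Introduction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,every node/.style={font=\small}]
\node (T2) at (0,1.6) {\twotangent};
\node (T)  at (0,0)   {\tangent};
\node (L)  at (5,1.6) {\plcp};
\node (G)  at (5,0)   {\pglcp};
\node (B)  at (5,3.2) {\bellman};
\node (C)  at (9,1.6) {\cubeuso};
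\node (U)  at (9,0)   {\griduso};
\draw[->] (L) -- node[above]{Thm.~\ref{thm:lcp2tan}} (T2);
\draw[->,dashed] (T2) -- (T);
\draw[->] (T) -- node[above]{Thm.~\ref{thm:tan2glcp}} (G);
\draw[->] (G) -- node[right]{Thm.~\ref{thm:glcp}} (L);
\draw[<->] (L) -- node[right]{Thm.~\ref{thm:bellman}} (B);
\draw[->] (U) to[bend right] node[right]{Thm.~\ref{thm:uso}} (C);
\draw[->,dashed] (C) to[bend right] (U);
\end{tikzpicture}
\caption{The proof of Theorem~\ref{thm:main}. A dashed arrow leads from a
special case to the general problem.}
\label{fig:overview}
\end{figure}

This paper concerns three promise search problems in which one option must be
chosen for each coordinate: solving a generalized linear complementarity problem
with a P-matrix~\cite{CD70}, finding a colorful tangent of strongly
well-separated point sets~\cite{BFGSSW24}, and finding the sink of a unique sink
orientation (USO) of a grid~\cite{GMR08,SW01}. Each has a binary version, with
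two options per coordinate. We give a simpler proof of the following result.

\begin{theorem}[Borzechowski, Fearnley, Gordon, Savani, Schnider,
Weber~\cite{BFGSSW24}]\label{thm:main}
Under polynomial-time many-one reductions,
\begin{enumerate}
\item[(a)] \plcp, \pglcp, \bellman, \tangent, and \twotangent are equivalent,
and
\item[(b)] \griduso and \cubeuso are equivalent.
\end{enumerate}
\end{theorem}

Numerical inputs are rational. A reduction must preserve the promise and turn
any solution of the new instance into a solution of the old one. The theorem
follows by composing the reductions in Figure~\ref{fig:overview}. The work lies
in preserving the promises, and two ideas take care of this.
\begin{itemize}
\item \textbf{Ladders.} The best of several players can be found by a sequence
of matches in which the winner stays on. If some results are fixed in advance,
this still finds the best player of a certain subset, and that subset does not
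depend on the strengths of the players.
\item \textbf{Barycentric coordinates.} A point can be read as a row of a
complementarity problem. Its projection gives the coefficients and its height
gives the constant term.
\end{itemize}
We next explain what is gained in each setting.

\paragraph{P-matrix LCPs.}
Mohan, Neogy, and Sridhar~\cite{MNS96} turn a generalized LCP into an ordinary
one by repeating columns, which destroys the P-matrix property.
Klaus~\cite[Section~7]{Klaus14} gave a reduction that preserves it, by repeatedly
shrinking one block and adding two new ones. The proof in~\cite{BFGSSW24} nests
binary minima, passes through \bellman, and translates twice between minors and
unique solvability, using the theorems of~\cite{HS95} and~\cite{STW58}. We keep
the nested minima, so our matrix is the one implicit in~\cite{BFGSSW24}, up to
reordering. We write it down and find all its principal minors by subtracting
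neighboring columns. This takes no iteration, intermediate problem, or
uniqueness theorem.

\paragraph{Colorful tangents.}
The proof in~\cite{BFGSSW24} uses point-hyperplane duality and the $\alpha$-Ham
Sandwich theorem~\cite{SZ10}, extended to degenerate inputs by perturbation. Its
longest step establishes strong well-separation by contradiction, constructing
two distinct tangents by rotating hyperplanes in two separate cases. We replace
all of this by a determinant criterion and a formula for the tangents, both of
which serve in both directions.

\paragraph{Unique sink orientations.}
In~\cite{BFGSSW24}, a cube orientation is defined by a three-case formula. It is
shown to be a USO by taking a minimal bad face, applying the structure theory of
pseudo USOs~\cite{BG17}, and adjusting a pair of antipodal vertices until it
violates the Szab\'o--Welzl condition~\cite{SW01} in the grid. We observe that
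this orientation follows one rule: an edge points to the record in which the
better player wins the match (see Remark~\ref{rem:same}). The sink of each face
can then be read off directly.

\paragraph{Related work.}
Our determinant criterion combines two known arguments. One characterizes
well-separation by the absence of low-dimensional
transversals~\cite{BBGMS22}. The other relates P-matrices to convex sets of
nonsingular matrices~\cite{JT95}; see also~\cite[Section~3]{Klaus14} for related
characterizations of block P-matrices. We prove what we need from scratch. The
$\alpha$-Ham Sandwich theorem has recently received two new
proofs~\cite{BHHSW26}, and \bellman has been used to reduce ARRIVAL to
\plcp~\cite{HHS26}. We do not need \bellman as an intermediate problem. To cover
all of Theorem~\ref{thm:main} we include its equivalence with \plcp, and there we
only condense the argument of~\cite{BFGSSW24}. That is also the only reduction
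for which we cite a result, the classical Theorem~\ref{thm:stw}.

\paragraph{Paper overview.}
Section~\ref{sec:ladders} introduces ladders. Sections~\ref{sec:lcp}
and~\ref{sec:tangents} prove part~(a) of Theorem~\ref{thm:main}, and
Section~\ref{sec:uso} proves part~(b).

\section{A Common Tool: Ladders}\label{sec:ladders}

A \emph{ladder} has players $0,1,\dots,b$ and rounds $[b]=\{1,\dots,b\}$. Player
$0$ holds the title at the start. In round $h$, player $h$ challenges the
holder, and whoever wins the round holds the title afterwards. A \emph{record}
is a set $J\subseteq[b]$, listing the rounds won by the challenger. Thus the
final holder is
\[
\win(J):=\max(J\cup\{0\}),
\]
and the opponent of $h$ in round $h$ is $\win(J\cap[h-1])$. A \emph{ranking} is
a total order of the players. Given a ranking, round $h$ is \emph{fair} in $J$
if $J$ awards it to the better of its two players.

Requiring $A\subseteq J\subseteq B$ fixes the results of all rounds outside
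$B\setminus A$. The next lemma describes what happens if the remaining rounds
are fair.

\begin{lemma}\label{lem:ladder}
Let $A\subseteq B\subseteq[b]$, let $r=\win(A)$, and let
$N=\{r\}\cup\{h\in B: h>r\}$. For every ranking, there is exactly one record $J$
with $A\subseteq J\subseteq B$ in which all rounds of $B\setminus A$ are fair.
For this record, $\win(J)$ is the best player in $N$.
\end{lemma}
\begin{proof}
Play the rounds in order. Each result is forced, either by
$A\subseteq J\subseteq B$ or by fairness, so $J$ exists and is unique. After the
first $r$ rounds the holder is $r$. No later round is in $A$, so a later
challenger takes the title exactly if it belongs to $B$ and is better than the
holder. Hence the title ends with the best player in $N$.
\end{proof}

\section{Linear Complementarity Problems}\label{sec:lcp}

We state complementarity with minima, using that numbers are non-negative with
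product zero exactly if their minimum is zero. A square matrix is a
\emph{P-matrix} if its principal minors are all positive.

\begin{definition}
\pglcp
\begin{description}
\item[Input:] A matrix $M$ with $n$ columns and a vector $q$, whose rows are
indexed by the pairs $(i,h)$ with $i\in[n]$ and $h\in[b_i]$, where $b_i\ge1$.
The rows $(i,\cdot)$ form \emph{block} $i$.
\item[Promise:] Every \emph{representative submatrix}, obtained by keeping one
row from each block, is a P-matrix.
\item[Output:] A vector $z\in\R^n$ such that $w=Mz+q$ satisfies
$\min(z_i,w_{i,1},\dots,w_{i,b_i})=0$ for all $i$.
\end{description}
The problem \plcp is the case $b_1=\dots=b_n=1$. It asks for $z$ with
$\min(z,Mz+q)=0$, where the minimum is taken entrywise.
\end{definition}

\subsection{\pglcp to \plcp}

To motivate the construction, view block $i$ of a solution as a ladder whose
players have scores $z_i,w_{i,1},\dots,w_{i,b_i}$, the lower score being better.
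Let $y_{i,h}$ be the amount by which the holder's score drops in round $h$, and
let $u_{i,h}$ be the amount by which the challenger falls short. One of the two
is zero. Since the final score is $0$, we have
\begin{equation}\label{eq:subst}
z_i=\sum_{k}y_{i,k},\qquad u_{i,h}=w_{i,h}-\sum_{k>h}y_{i,k}.
\end{equation}
Together with $w=Mz+q$, these equations give $u=\widehat My+q$ for the square
matrix
\[
\widehat M_{(i,h),(j,k)}:=M_{(i,h),j}-[\,i=j\text{ and }h<k\,],
\]
where the bracket is $1$ if its condition holds and $0$ otherwise. Our reduction
outputs $(\widehat M,q)$.

\begin{lemma}\label{lem:solution}
If $\min(y,\widehat My+q)=0$, then $z_i=\sum_k y_{i,k}$ defines a solution of
$(M,q)$.
\end{lemma}
\begin{proof}
Put $u=\widehat My+q$ and $w=Mz+q$, so that \eqref{eq:subst} holds. Then $z\ge0$
and $w\ge u\ge0$. If $z_i>0$, the largest $h$ with $y_{i,h}>0$ has
$w_{i,h}=u_{i,h}=0$.
\end{proof}

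It remains to check the promise. For a single block with entries $m_1,m_2,m_3$,
subtracting neighboring columns gives
\[
\det\begin{pmatrix}m_1&m_1-1&m_1-1\\ m_2&m_2&m_2-1\\ m_3&m_3&m_3\end{pmatrix}
=\det\begin{pmatrix}1&0&m_1-1\\ 0&1&m_2-1\\ 0&0&m_3\end{pmatrix}=m_3 .
\]
The same happens in general: only the winner of each block survives.

\begin{lemma}\label{lem:minors}
Every principal minor of $\widehat M$ equals a principal minor of a
representative submatrix of~$M$.
\end{lemma}
\begin{proof}
Consider the principal submatrix on the indices $(j,k)$ with $k\in J_j$, where
$J_j\subseteq[b_j]$. For each $j$ and each two consecutive elements $k<k'$ of
$J_j$, from left to right, subtract column $(j,k')$ from column $(j,k)$. The
entries of $M$ cancel, leaving $[\,i=j\text{ and }k\le h<k'\,]$ in row $(i,h)$.
The only row of the submatrix that meets this condition is $(j,k)$. So column
$(j,k)$ becomes a unit vector with its $1$ on the diagonal, and deleting this
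row and column preserves the determinant.

After all these deletions, the indices left are $(i,\win(J_i))$ for $i$ in
$T=\{i:J_i\neq\emptyset\}$. Their columns were not changed, and they lie in
different blocks, so the bracket in the definition of $\widehat M$ vanishes on
them. The matrix left is therefore
$\bigl(M_{(i,\win(J_i)),j}\bigr)_{i,j\in T}$, a principal submatrix of a
representative submatrix.
\end{proof}

Lemmas~\ref{lem:solution} and~\ref{lem:minors} give our first reduction.

\begin{theorem}\label{thm:glcp}
\pglcp reduces to \plcp in polynomial time.
\end{theorem}

\subsection{\bellman and \plcp}

\begin{definition}
\bellman
\begin{description}
\item[Input:] Two $n\times n$ matrices $L,R$, a vector $q$, and a set
$S\subseteq[n]$. They describe the equations $x_i=\max((Lx+q)_i,(Rx)_i)$ for
$i\in S$ and $x_i=\min((Lx+q)_i,(Rx)_i)$ for $i\notin S$.
\item[Promise:] With any vector of $\R^n$ in place of $q$, there is exactly one
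solution.
\item[Output:] The solution $x$ for the given $q$.
\end{description}
\end{definition}

Since this promise is phrased as unique solvability, we need the classical
description of P-matrices in those terms. The rest is the change of variables
used in~\cite{BFGSSW24}, which builds on~\cite{JS08}.

\begin{theorem}[{\cite{STW58}, see \cite[Theorem~3.3.7]{CPS09}}]\label{thm:stw}
A real $n\times n$ matrix $M$ is a P-matrix exactly if, for each $c\in\R^n$,
precisely one $z$ satisfies $\min(z,Mz+c)=0$.
\end{theorem}

\begin{theorem}\label{thm:bellman}
\bellman and \plcp reduce to each other in polynomial time.
\end{theorem}
\begin{proof}
Let $\Sigma$ be diagonal with entries $-1$ on $S$ and $+1$ elsewhere, and put
$L'=\Sigma(L-I)$ and $R'=\Sigma(R-I)$. Subtracting $x_i$ from equation $i$ and
negating it if $i\in S$ yields
\[
\min(R'x,\;L'x+c)=0,\qquad\text{where }c=\Sigma q .
\]
The promise says that this has a unique solution for every $c$. If $R'x=0$, then
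$x$ and $0$ are both solutions for $c_i=|(L'x)_i|$, so $x=0$. We may thus
substitute $z=R'x$ and obtain the LCP with matrix $L'R'^{-1}$, which is a
P-matrix by Theorem~\ref{thm:stw}. Conversely, $L=M+I$, $R=2I$, $S=\emptyset$
gives the system $\min(x,Mx+q)=0$, whose promise holds by the same theorem.
\end{proof}

\section{Colorful Tangents and \plcp}\label{sec:tangents}

A family of sets is \emph{well-separated} if, however it is split into two
non-empty subfamilies, the two unions have disjoint convex hulls. For finite
sets, this means that a hyperplane strictly separates the two unions. Let
$P_1,\dots,P_d\subset\R^d$ be finite sets, and call the first point $p_{i,1}$ of
$P_i$ its \emph{anchor}. The sets are \emph{strongly well-separated} if the
anchors span a hyperplane $H$ and the orthogonal projections of the sets onto
$H$ are well-separated.

A tuple $(p_1,\dots,p_d)\in P_1\times\dots\times P_d$ is \emph{colorful}. Let
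$D(x_1,\dots,x_{d+1})$ be the determinant with rows $(x_j^T,1)$. The hyperplane
$h$ spanned by a colorful tuple has the closed sides
$h^+=\{x:D(p_1,\dots,p_d,x)\ge0\}$ and $h^-=\{x:D(p_1,\dots,p_d,x)\le0\}$.
(For the opposite sign convention, replace $D$ by $-D$ throughout.) We make no
general position assumption.

\begin{definition}
\tangent
\begin{description}
\item[Input:] Finite sets $P_1,\dots,P_d\subset\R^d$ and numbers
$\alpha_i\in\{1,|P_i|\}$.
\item[Promise:] Strong well-separation holds.
\item[Output:] An \emph{$\alpha$-cut}: a hyperplane $h$ that meets every $P_i$,
with $P_i\subset h^+$ if $\alpha_i=|P_i|$ and $P_i\subset h^-$ if $\alpha_i=1$.
\end{description}
The problem \twotangent is the case $|P_1|=\dots=|P_d|=2$.
\end{definition}

Whenever the anchors span a hyperplane $H$, they give us coordinates. For
$x\in\R^d$, let $a(x)\in\R^d$ be the barycentric coordinates, with respect to
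the anchors, of the orthogonal projection of $x$ onto $H$. Let
$t(x):=D(p_{1,1},\dots,p_{d,1},x)$, a fixed non-zero multiple of the signed
distance from $H$. Then $x\mapsto(a(x),t(x))$ is an affine bijection from $\R^d$
to $\{(a,t):\sum_i a_i=1\}$ that sends $p_{i,1}$ to $(e_i,0)$. It and its
inverse are computable in polynomial time by rational linear algebra. Moreover,
\begin{equation}\label{eq:D}
D(x_1,\dots,x_{d+1})=\det\bigl(a(x_j)^T,\;t(x_j)\bigr)_{j\in[d+1]} .
\end{equation}
Indeed, $(a(x),t(x))$ is linear in $(x,1)$, so the right side is a constant
multiple of the left side, and both equal $t(x)$ at $(p_{1,1},\dots,p_{d,1},x)$.

For a colorful tuple $p$, let $A(p)$ be the $d\times d$ matrix with rows
$a(p_i)^T$. We translate first the promise and then the solutions.

\begin{lemma}\label{lem:sws}
Suppose that the anchors span a hyperplane. Then $P_1,\dots,P_d$ are strongly
well-separated if and only if $\det A(p)>0$ for every colorful tuple $p$.
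\end{lemma}
\begin{proof}
Strong well-separation says that the sets $K_i=\conv a(P_i)$ are well-separated.
This fails exactly if there are $x_i\in K_i$ and a set $T\subset[d]$ with
$\sum_{i\in T}\lambda_ix_i=\sum_{i\notin T}\lambda_ix_i$, both sides being convex
combinations. Such an identity is a linear dependence among $x_1,\dots,x_d$.
Conversely, each $x_i$ has coordinate sum $1$, so the coefficients of any linear
dependence sum to $0$. Splitting them by sign and rescaling gives such an
identity.

Thus strong well-separation holds exactly if $\det(x_1,\dots,x_d)$ has no zero
on $K_1\times\dots\times K_d$. This set is convex and contains
$(e_1,\dots,e_d)$, so having no zero is the same as being positive throughout.
By multilinearity, every value on this set is a convex combination of the values
$\det A(p)$.
\end{proof}

For $z\in\R^d$ put $f_z(x):=a(x)^Tz+t(x)$, and note that $f_z(p_{i,1})=z_i$. The
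functions $a_1,\dots,a_d,t$ form a basis of the affine functions on $\R^d$. So
$\{f_z=0\}$ is a hyperplane, and $z$ is recovered from any equation of it by
scaling the coefficient of $t$ to $1$. Let $s_i=1$ if $\alpha_i=|P_i|$, and
$s_i=-1$ otherwise.

\begin{lemma}\label{lem:cuts}
For strongly well-separated sets, the $\alpha$-cuts are exactly the hyperplanes
$\{f_z=0\}$ with
\begin{equation}\label{eq:cut}
\min_{x\in P_i}s_if_z(x)=0\qquad\text{for all }i\in[d].
\end{equation}
\end{lemma}
\begin{proof}
Let $p$ be a colorful tuple. Since $\det A(p)>0$, there is a unique $z$ with
$f_z(p_i)=0$ for all $i$. Column operations in~\eqref{eq:D} replace $t$ by
$f_z$, which shows that
\[
D(p_1,\dots,p_d,x)=\det A(p)\cdot f_z(x).
\]
So $p$ spans the hyperplane $\{f_z=0\}$, with positive side $\{f_z\ge0\}$. In
particular, every hyperplane meeting all the $P_i$ has this form, and its sides
do not depend on the tuple chosen in it. Now \eqref{eq:cut} restates the
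definition of an $\alpha$-cut.
\end{proof}

\subsection{\tangent to \pglcp}

\begin{theorem}\label{thm:tan2glcp}
\tangent reduces to \pglcp in polynomial time.
\end{theorem}
\begin{proof}
Let $\Sigma=\diag(s_1,\dots,s_d)$. Form the generalized LCP in variables
$y\in\R^d$ whose block $i$ has, for each $x\in P_i$, the row
\[
w_{i,x}=s_if_{\Sigma y}(x)=s_i\,a(x)^T\Sigma y+s_i\,t(x).
\]
The row of the anchor equals $y_i$. Hence $y$ is a solution exactly if
$z=\Sigma y$ satisfies~\eqref{eq:cut}, in which case Lemma~\ref{lem:cuts} gives
an $\alpha$-cut.

The representative submatrices are $\Sigma A(p)\Sigma$ for colorful $p$, and
these have the same principal minors as $A(p)$. The principal minor of $A(p)$ on
$T\subseteq[d]$ is $\det A(p')$, where $p'$ agrees with $p$ on $T$ and consists
of anchors elsewhere. It is positive by Lemma~\ref{lem:sws}.
\end{proof}

\subsection{\plcp to \twotangent}

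To read rows as points, we need their entries to sum to $1$. One extra variable,
which is forced to be zero, arranges this.

\begin{theorem}\label{thm:lcp2tan}
\plcp reduces to \twotangent in polynomial time.
\end{theorem}
\begin{proof}
Let $(M,q)$ have $n$ variables. Scaling its rows by positive numbers changes
neither the promise nor the solution $z$, so assume $M_{ii}=2$ for all $i$. With
$d=n+1$ and $\mathbf 1$ the all-ones vector, put
\[
M'=\begin{pmatrix}M&\mathbf 1-M\mathbf 1\\ 0&1\end{pmatrix},\qquad
q'=\begin{pmatrix}q\\ 1\end{pmatrix}.
\]
Take the anchors $p_{i,1}=e_i\in\R^d$. Row $i$ of $M'$ sums to $1$, so there is
a point $p_{i,2}$ such that $a(p_{i,2})^T$ is this row and $t(p_{i,2})=q'_i$. It
differs from $p_{i,1}$, since $M'_{ii}=2$ for $i\le n$ and $q'_d=1$. Let
$P_i=\{p_{i,1},p_{i,2}\}$ and $\alpha_i=2$.

Each $\det A(p)$ is $1$ or a principal minor of $M'$, and hence $1$ or a
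principal minor of $M$. So the promise holds by Lemma~\ref{lem:sws}. By
Lemma~\ref{lem:cuts}, an $\alpha$-cut yields $z\in\R^d$ with $\min(z,M'z+q')=0$.
The last of these equations is $\min(z_d,z_d+1)=0$, so $z_d=0$. The others then
say that $(z_1,\dots,z_n)$ solves $(M,q)$.
\end{proof}

This closes the cycle in Figure~\ref{fig:overview} and proves
Theorem~\ref{thm:main}(a).

\section{\griduso and \cubeuso}\label{sec:uso}

\subsection{Definitions}

A \emph{grid} has the vertex set $\prod_{i\in[d]}\{0,\dots,n_i\}$, with an edge
between any two vertices that differ in exactly one coordinate. A \emph{subgrid}
is the graph induced by a product $\prod_iN_i$ of non-empty sets
$N_i\subseteq\{0,\dots,n_i\}$. An orientation of the edges is a \emph{USO} if
each subgrid has exactly one sink. A \emph{cube} is a grid with all $n_i=1$, and
its subgrids are its \emph{faces}.

\begin{definition}
\griduso
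\begin{description}
\item[Input:] The numbers $n_1,\dots,n_d$, and a circuit that maps each vertex
to $\sum_in_i$ bits telling which of its edges are outgoing.
\item[Promise:] The circuit describes a USO.
\item[Output:] The sink of the whole grid.
\end{description}
The problem \cubeuso is the case in which the grid is a cube.
\end{definition}

\subsection{\griduso to \cubeuso}

We use one ladder, with players $0,\dots,n_i$, for each coordinate $i$. For each
grid vertex $v$, fix a ranking $\rho(v,i)$ of these players such that, for all
$h\ne v_i$,
\begin{equation}\label{eq:rank}
h\text{ is better than }v_i\iff
\text{the edge that changes $v_i$ to $h$ is outgoing at }v.
\end{equation}
To get one, list the players with outgoing edges first, then $v_i$, then the
rest, with each group sorted by index.

The vertices of our cube, which has dimension $\sum_in_i$, are the tuples
$J=(J_1,\dots,J_d)$ of records $J_i\subseteq[n_i]$. The edge $(i,h)$ at $J$
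changes the result of round $h$ in $J_i$. Each $J$ determines the grid vertex
$\win(J):=(\win(J_1),\dots,\win(J_d))$. We orient the cube by the following rule.
\begin{quote}
The edge $(i,h)$ is incoming at $J$ if and only if round $h$ is fair in $J_i$
under the ranking $\rho(\win(J),i)$.
\end{quote}

\begin{lemma}\label{lem:orientation}
Every edge of the cube is incoming at exactly one of its ends.
\end{lemma}
\begin{proof}
Let the edge $(i,h)$ join $J$ and $K$, with $h\in K_i\setminus J_i$. Player $h$
has the same opponent $g$ in round $h$ of $J_i$ and of $K_i$, with opposite
results. So it suffices to show that $\rho(\win(J),i)$ and $\rho(\win(K),i)$
order $g$ and $h$ in the same way. This is clear if $\win(J)=\win(K)$. Otherwise
no challenger after $h$ wins, so $\win(J)$ and $\win(K)$ are grid neighbors with
$i$th coordinates $g$ and $h$. By~\eqref{eq:rank}, both rankings prefer $h$
exactly if the edge between them points to $\win(K)$.
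\end{proof}

\begin{theorem}\label{thm:uso}
If the grid orientation is a USO, then so is the cube orientation, and $\win$
maps the sink of the cube to the sink of the grid. Hence \griduso reduces to
\cubeuso in polynomial time.
\end{theorem}
\begin{proof}
Consider a face $F=\{J:A_i\subseteq J_i\subseteq B_i\text{ for all }i\}$. Let
$N_i$ be the set that Lemma~\ref{lem:ladder} associates with $A_i\subseteq B_i$,
and let $G$ be the subgrid $\prod_iN_i$. For any grid vertex $v$, let
$\varphi(v)\in F$ consist of the records that the lemma provides for the
rankings $\rho(v,1),\dots,\rho(v,d)$. For $J\in F$ and any grid vertex $v$, we
have
\begin{align*}
J\text{ is a sink of }F&\iff\varphi(\win(J))=J,\\
v\text{ is a sink of }G&\iff\win(\varphi(v))=v.
\end{align*}
In the first line, both sides say that for each $i$ all rounds of
$B_i\setminus A_i$ are fair in $J_i$ under $\rho(\win(J),i)$. In the second line,
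both sides say that each $v_i$ is the best player in $N_i$ under $\rho(v,i)$,
the left by~\eqref{eq:rank} and the right by Lemma~\ref{lem:ladder}. It follows
that $\win$ and $\varphi$ are mutually inverse bijections between the sinks of
$F$ and the sinks of $G$. So $F$ has exactly one sink. If $F$ is the whole cube,
then $G$ is the whole grid.

The edges at $J$ are oriented using one evaluation of the given circuit, at
$\win(J)$, and further work polynomial in $\sum_in_i$. As the given circuit has
$\sum_in_i$ outputs, a circuit for the cube can be built in polynomial time.
\end{proof}

This proves Theorem~\ref{thm:main}(b).

\begin{remark}\label{rem:same}
Any rankings satisfying~\eqref{eq:rank} give a USO. The orientation
of~\cite{BFGSSW24} is obtained by listing, from best to worst, the players with
outgoing edges by decreasing index, then $v_i$, then the rest by increasing
index. In its terminology, $\win(J_i)$ is the color, and the player from whom it
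took the title is the secondary color.
\end{remark}

\section{Open Questions}

Two questions raised in~\cite{BFGSSW24} take a more specific form in terms of
ladders.

\paragraph{Other ranks.}
A ladder selects the best player, whereas the general $\alpha$-Ham Sandwich
problem and its grid analogue ask for a player of prescribed rank in each
coordinate. Can a sorting network take the place of the ladder in reducing these
problems to binary ones?

\paragraph{Realizability.}
Suppose that a grid USO comes from a \pglcp. For which choices of the rankings
$\rho(v,i)$ does the resulting cube USO come from a \plcp?

\end{document}
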